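\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\Q{{\bf Q}}
\def\M{{\bf M}}
\def\W{{\bf W}}
\def\z{\zeta}
\def\l{\lambda}
\def\eps{\varepsilon}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}
\newcommand{\cc}{\check}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Row}{Row}

\begin{document}

\title[A short proof for the exit problem]{A short proof of the explicit solution of the exit problem for L\'evy processes with rational positive jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fourati obtained determinant formulas for the joint distribution of a L\'evy process, its infimum and its supremum, when the positive jumps have a rational Laplace transform and the negative jumps are arbitrary. Her proof goes through a matrix Riemann--Hilbert problem. We derive the same formulas, in the same generality, from the classical Wiener--Hopf decomposition, the strong Markov property and a scalar application of Liouville's theorem. The distributions at the exit time of an interval and at the drawup, drawdown and range times follow.
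\end{abstract}

\maketitle

\section{Introduction}

Closed formulas for the exit of a L\'evy process from a bounded interval are rare when the process jumps in both directions. One large class for which they exist is that of Lewis and Mordecki \cite{LM08}: the L\'evy measure has a rational Laplace transform on $]0,+\infty[$ and is arbitrary on $]-\infty,0[$. These authors showed that the positive Wiener--Hopf factor is then rational.

For this class, Fourati \cite[Theorem 4.1]{F} computed the potential kernel of the triple formed by the process, its supremum and its infimum. The answer is a product of two ratios of determinants, and it gives the temporal Laplace transform of the price of a double barrier option. Her proof rests on the scattering theory of \cite{F10}. There, six functions are defined through local times and excursion measures. Markov chains of successive extrema show that they satisfy integral equations in the width $x$ of the interval, and these equations lead to a $2\times2$ Riemann--Hilbert problem with growth conditions. In \cite{F} this problem is reduced to the determination of four polynomials. We know of no other proof in this generality.

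In this paper we give a direct proof, which uses no result of \cite{F} or \cite{F10}, no equation in the variable $x$ and no matrix factorization. It has three steps.
\begin{enumerate}
\item The matrix of the theorem is invertible, because the exit distributions from different starting points show that it is onto.
\item The kernel is a product of two measures. The strong Markov property, applied at a single stopping time, gives a scalar equation for each of them.
\item One lemma, based on Liouville's theorem, solves both equations.
\end{enumerate}
Multiple roots and poles, unkilled processes and compound Poisson processes are all covered.

Several ingredients are borrowed. The product form, and its proof by splitting the path at the infimum, are due to Fourati \cite[Proposition 1]{F05}. Our two scalar equations are a form of the jump relation of \cite{F10}; what is different is their derivation. Obtaining linear equations from partial fractions and the cancellation of poles is an idea of \cite[Section 10]{F}. Comparing an interval with a half-line through the Markov property is classical, see Kemperman \cite{K63}, Rogozin \cite{R72}, and Kadankov and Kadankova \cite{KK05}. For jumps that are exponential or mixtures of exponentials, the exit problem is reduced to linear systems in \cite{KV07}, \cite{CCW09} and \cite{KKP12}.

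Section 2 contains the assumption, the classical facts we use and a short proof of the theorem of Lewis and Mordecki. Section 3 introduces the matrices. The main theorem is stated in Section 4, and the results on stopping times in Section 5. The three steps above occupy Sections 6, 7 and 8. Section 9, which is not needed for the main theorem, treats the stopping times.

\section{The assumption and the Wiener--Hopf factors}

Let $X$ be a real L\'evy process, started at $0$ and killed at an independent exponential time $\z$ of rate $q\ge0$, with $\z=+\infty$ if $q=0$. Its exponent is defined by $\E(e^{-\l X_t};t<\z)=e^{-t\phi(\l)}$ for $\l\in i\R$, and the trivial case $\phi\equiv0$ is excluded. We put
$$S_t=\sup_{s\le t}X_s,\qquad I_t=\inf_{s\le t}X_s,\qquad Y_t=X_t-I_t .$$
For a measure $\nu$ we write $\nu(\l)=\int e^{-\l y}\nu(dy)$. A subscript, as in $\nu_{[-x,0]}(\l)$ or $\nu_{\ge0}(\l)$, restricts the domain of integration.

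\begin{assumption}\label{Ass}
On $]0,+\infty[$ the L\'evy measure has the density
$$\pi(z)=\sum_{j=1}^n c_jz^{n_j}e^{-\gamma_jz},\qquad \Re(\gamma_j)>0,\quad n_j=\sharp\{k<j;\ \gamma_k=\gamma_j\}.$$
\end{assumption}

We take $n\ge0$ as small as possible. By the L\'evy--Khintchine formula, $\phi$ extends meromorphically to $\{\Re(\l)<0\}$, with poles $-\gamma_1,\dots,-\gamma_n$ counted with multiplicity.

Let $\Q$ be the measure on paths of finite duration $t$ defined by
$$\Q(\Phi)=\E\int_0^\z\Phi\bigl((X_s)_{s\le t}\bigr)\,dt .$$
We cut such a path at $g=\inf\{s;\ I_s=I_t\}$. The \emph{first piece} is $(X_s)_{s<g}$ together with the number $I_t$. The \emph{second piece} is $(X_{g+s}-I_t)_{0\le s\le t-g}$, which ends at $Y_t$. We take three facts from fluctuation theory. None of them requires Assumption \ref{Ass}.

\smallskip
(a) \emph{Wiener--Hopf factorization} \cite[Section VI.2]{B96}. We have $\phi=\psi\cc\psi$ on $i\R$, where $\psi$ is the exponent of a subordinator and $\cc\psi$ that of the opposite of a subordinator, both possibly killed. There are measures $U$ on $[0,+\infty[$ and $\cc U$ on $]-\infty,0]$ with $U(\l)=1/\psi(\l)$ for $\Re(\l)>0$ and $\cc U(\l)=1/\cc\psi(\l)$ for $\Re(\l)<0$, and
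$$\Q(I_t\in dy,\ Y_t\in dz)=\cc U(dy)\,U(dz).$$

(b) \emph{Splitting} \cite{GP80}, \cite[Lemma VI.6]{B96}. Under $\Q$, the joint distribution of the two pieces is a product $\Q^-\otimes\Q^+$. We normalize it so that $\Q^-(I_t\in dy)=\cc U(dy)$ and $\Q^+(Y_t\in dz)=U(dz)$.

(c) \emph{Time reversal} \cite[Lemma II.2, Proposition VI.4]{B96}. The measure $\Q$ is invariant under $(X_s)_{s\le t}\mapsto(X_t-X_{(t-s)-})_{s\le t}$. In particular, $(I_t,Y_t,S_t-I_t)$ and $(X_t-S_t,S_t,S_t-I_t)$ have the same distribution. Unless $X$ is compound Poisson, $g$ is a.e.\ the only time at which $X_s\wedge X_{s-}=I_t$.
\smallskip

Facts (a) and (b) are usually stated for $q>0$. For $q=0$, (a) follows by monotone convergence. So does (b) by a change of measure: $\Q$ has density $e^t=e^ge^{t-g}$ with respect to its version for $q=1$. For a compound Poisson process, (b) holds with either the first or the last time of the infimum, the two statements being exchanged by time reversal.

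We also use the following remark of linear algebra.

\smallskip
(L) \emph{A setwise or pointwise convergent integral of elements of a finite dimensional space of measures or functions belongs to that space.} Indeed, the coordinates are linear combinations of finitely many evaluations, so they are integrable.
\smallskip

Let $\cE$ be the complex vector space spanned by the $n$ measures $z^{n_j}e^{-\gamma_jz}1_{z>0}\,dz$.

\begin{lemma}\label{over}
Let $x>0$, let $Z$ be either $Y$ or $s+X$ with $0\le s<x$, and let $T=\inf\{t;\ Z_t>x\}$. For a bounded Borel function $f\ge0$ on $]-\infty,0]$, put
$$\theta(dz)=\E\bigl(f(I_T);\ Z_T-x\in dz,\ T<\z\bigr).$$

1) For any L\'evy process, $\theta(\{0\})\,U(\{0\})=0$.

2) Under Assumption \ref{Ass}, $\theta\in\C\delta_0+\cE$.
\end{lemma}

\begin{proof}
1) If $U(\{0\})>0$, then $\Q(S_t=0)>0$ by (a) and (c). By Blumenthal's law, $X$ a.s.\ stays in $]-\infty,0]$ for a positive time. On $\{Z_T=x\}$, the strong Markov property would then keep $Z\le x$ for a positive time after $T$. This contradicts the definition of $T$.

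2) If $Z_T>x$, then $T$ is the time of a positive jump and $I_T=I_{T-}$. By the compensation formula for the jumps, $\theta$ has on $]0,+\infty[$ the density
$$z\mapsto\E\int_0^{T\wedge\z}f(I_t)\,\pi(z+x-Z_t)\,dt .$$
Each measure $\pi(z+r)1_{z>0}\,dz$ with $r\ge0$ belongs to $\cE$, and (L) applies.
\end{proof}

\begin{theorem}[Lewis and Mordecki]\label{WH}
Up to a positive factor, which we take equal to $1$,
$$\psi(\l)=\frac{\prod_{i=1}^m(\l+\beta_i)}{\prod_{j=1}^n(\l+\gamma_j)},\qquad m\in\{n,n+1\},\quad \Re(\beta_i)\ge0,\quad\beta_i\ne\gamma_j .$$
In $\{\Re(\l)<0\}$, the functions $\psi$ and $\phi$ have the same zeros.
\end{theorem}

\begin{proof}
Let $\theta_x$ be the measure of Lemma \ref{over} for $Z=X$ and $f=1$. Under $\Q$, the pair $(S_t,X_t-S_t)$ has distribution $U\otimes\cc U$, and $\{S_t>x\}=\{T<t\}$ a.e. The strong Markov property at $T$ thus gives $U_{>x}(\l)=e^{-\l x}\theta_x(\l)/\psi(\l)$ for $\l>0$. Integrating against $e^{(\l-1)x}dx$, we get the Pecherskii--Rogozin identity
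$$\psi(\l)=\psi(1)\Bigl(1+(\l-1)\int_0^\infty e^{-x}\theta_x(\l)\,dx\Bigr).$$
By Lemma \ref{over} and (L), $\psi$ is rational, is $O(\l)$ at infinity, and has no pole in $\{\Re(\l)\ge0\}$. The identity $\phi=\psi\cc\psi$ therefore extends from $i\R$ to $\{\Re(\l)<0\}$, where $\cc\psi$ has neither zeros nor poles. This identifies the zeros and poles of $\psi$ there. Finally, $\psi$ has no zero in $\{\Re(\l)>0\}$, and $m\ge n$ because $\psi$ is positive and nondecreasing on $]0,+\infty[$.
\end{proof}

\section{The matrices of coefficients}

Put $m_i=\sharp\{k<i;\ \beta_k=\beta_i\}$. To a function holomorphic near the $\beta_i$ we attach a column, and to a function holomorphic near the $\gamma_j$ a row:
$$\Col[f(\beta)]=\bigl((-1)^{m_i}f^{(m_i)}(\beta_i)\bigr)_{i\le m},\qquad
\Row[f(\gamma)]=\bigl((-1)^{n_j}f^{(n_j)}(\gamma_j)\bigr)_{j\le n}.$$
For simple roots and poles these are just lists of values. In all cases,
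\begin{equation}\label{kill}
\Col[\psi(-\beta)f(\beta)]=0,\qquad\Row[f(\gamma)/\psi(-\gamma)]=0 .
\end{equation}

For $x>0$, we split the transform of $\delta_x*\cc U$ into two parts:
\begin{equation}\label{FF}
\frac{e^{-\l x}}{\cc\psi(\l)}=F(\l)+F_-(\l),\quad F(\l)=e^{-\l x}\cc U_{[-x,0]}(\l),\quad F_-(\l)=e^{-\l x}\cc U_{<-x}(\l).
\end{equation}
The function $F$ is entire. The function $F_-$ is holomorphic on $\{\Re(\l)<0\}$ and tends to $0$ as $\l\to-\infty$. The coefficients of \cite[Section 3]{F} are
\begin{gather*}
{\bf c}=\Col[1],\qquad{\bf l}=\Row[1],\qquad{\bf i}(\l)=\Row\Bigl[\frac1{\l+\gamma}\Bigr],\\
{\bf w}(x)=\Col[F(-\beta)],\qquad{\bf v}(x)=-\Row[F_-(-\gamma)],\\
{\bf m}(x,\l)=e^{\l x}\Col\Bigl[\frac{F(-\beta)-F(\l)}{\l+\beta}\Bigr],\qquad
\W(x)=\Col\Row\Bigl[\frac{F(-\beta)+F_-(-\gamma)}{\beta-\gamma}\Bigr],
\end{gather*}
and, when $m=n+1$,
\begin{equation}\label{ccu}
\cc u(-x)=\lim_{\l\to-\infty}(-\l)F_-(\l).
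\end{equation}
The existence of this limit is part of Theorem \ref{main}. The matrix $\W(x)$ has $m$ rows and $n$ columns. By Fubini's theorem,
\begin{equation}\label{mw}
{\bf m}(x,\l)=\int_0^xe^{\l s}\,{\bf w}(s)\,ds .
\end{equation}

The following notation lets us treat the two values of $m$ together:
$$\begin{array}{c|ccccc}
&\eps&\M(x)&\tilde{\bf l}&\tilde{\bf v}(x)&\tilde{\bf i}(\l)\\[2pt]\hline
m=n&1&\W(x)&-{\bf l}&{\bf v}(x)&-{\bf i}(\l)\\[2pt]
m=n+1&0&[{\bf w}(x),\W(x)]&[1,0,\dots,0]&[\cc u(-x),{\bf v}(x)]&[1,-{\bf i}(\l)]
\end{array}$$
Thus $\M(x)$ is square, and $\eps=\lim_{|\l|\to\infty}1/\psi(\l)=U(\{0\})$. An empty determinant equals $1$. We often omit the argument $x$.

Finally, put ${\bf j}(\l)=\Col[1/(\l+\beta)]$. Its entries form a basis of the fractions $P(\l)/\prod_i(\l+\beta_i)$ with $\deg P<m$. By the two parts of Lemma \ref{over}, each measure $\theta$ of that lemma satisfies
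\begin{equation}\label{theta}
\theta(\l)=\tilde{\bf i}(\l)\,{\bf h},\qquad\theta(\l)/\psi(\l)={\bf a}\,{\bf j}(\l)
\end{equation}
for some column ${\bf h}$ and some row ${\bf a}$, both of size $m$.

\section{The distribution of $(S,X,I)$}

\begin{theorem}[{Fourati \cite[Theorem 4.1]{F}}]\label{main}
Let $x>0$. The matrix $\M(x)$ is invertible and, if $m=n+1$, the limit \eqref{ccu} exists in $[0,+\infty[$. For all $\l_1,\l_2\in\C$,
\begin{align*}
\E\int_0^\z e^{-\l_1I_t-\l_2(X_t-I_t)}1_{S_t-I_t\le x}\,dt
&=\E\int_0^\z e^{-\l_2S_t-\l_1(X_t-S_t)}1_{S_t-I_t\le x}\,dt\\
&=\cc A(x,\l_1)\,A(x,\l_2),
\end{align*}
where
\begin{equation}\label{AA}
\cc A(x,\l)=\cc U_{[-x,0]}(\l)-\tilde{\bf v}\,\M^{-1}{\bf m}(x,\l),\qquad
A(x,\l)=\eps+e^{-\l x}\,\tilde{\bf l}\,\M^{-1}{\bf m}(x,\l).
\end{equation}
\end{theorem}

By Schur's determinant formula and Cramer's rule, \eqref{AA} is exactly the expression given in \cite{F}. If $m=n$, it reads
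$$\cc A(x,\l)=\frac{\begin{vmatrix}\cc U_{[-x,0]}(\l)&{\bf v}\\{\bf m}(x,\l)&\W\end{vmatrix}}{|\W|},\qquad
A(x,\l)=\frac{\begin{vmatrix}1&{\bf l}\\e^{-\l x}{\bf m}(x,\l)&\W\end{vmatrix}}{|\W|}.$$
If $m=n+1$, it reads
$$\cc A(x,\l)=\frac{\begin{vmatrix}\cc U_{[-x,0]}(\l)&\cc u(-x)&{\bf v}\\{\bf m}(x,\l)&{\bf w}&\W\end{vmatrix}}{\begin{vmatrix}{\bf w}&\W\end{vmatrix}},\qquad
A(x,\l)=\frac{\begin{vmatrix}e^{-\l x}{\bf m}(x,\l)&\W\end{vmatrix}}{\begin{vmatrix}{\bf w}&\W\end{vmatrix}}.$$

Formula \eqref{mw} inverts these transforms and gives the next statement, in which values at $\z$ are left limits.

\begin{corollary}
Let $q>0$. Given $S_\z-I_\z\le x$, the variables $I_\z$ and $X_\z-I_\z$ are independent. Their distributions are proportional, respectively, to
$$1_{[-x,0]}(y)\bigl(\cc U(dy)-\tilde{\bf v}\,\M^{-1}{\bf w}(-y)\,dy\bigr)\quad\hbox{and}\quad
\eps\delta_0(dz)+1_{[0,x]}(z)\,\tilde{\bf l}\,\M^{-1}{\bf w}(x-z)\,dz .$$
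The pair $(X_\z-S_\z,S_\z)$ has the same conditional distribution.
\end{corollary}

{\bf Remarks.} 1) For Brownian motion killed at rate $\beta^2/2$, we have $\psi(\l)=\l+\beta$, $\cc U(dy)=2e^{\beta y}dy$ and $\M(x)=2\sinh(\beta x)/\beta$. The two densities are $2\sinh(\beta(x+y))/\sinh(\beta x)$ and $\sinh(\beta(x-z))/\sinh(\beta x)$. As $\beta\to0$, the product of their masses tends to $x^2/2$, the mean time needed for the range to reach $x$.

2) Laplace inversion in $q$ gives the distribution of $(S,X,I)$ at a fixed time. As explained in \cite{F}, this yields the price of a double barrier option on the asset $e^X$.

\section{Behavior of the process at the drawup, drawdown, range and exit times}

For $x,a,b>0$, put
\begin{align*}
V^x&=\inf\{t;\ X_t-I_t>x\},& V_x&=\inf\{t;\ X_t-S_t<-x\},\\
\Theta_x&=\inf\{t;\ S_t-I_t>x\},& T_a^b&=\inf\{t;\ X_t\notin[-a,b]\}.
\end{align*}
For a stopping time $\tau$, we write $\E_\tau(\cdot)$ for the expectation on $\{\tau<\z\}$, with $X$, $S$ and $I$ evaluated at $\tau$. Define
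$$C(x,\l)=e^{-\l x}\,\tilde{\bf i}(\l)\,\M^{-1}{\bf c},\qquad
B(x,\l)=\psi(\l)\bigl(1+\tilde{\bf v}\,\M^{-1}{\bf j}(\l)\bigr).$$
On $\{\Re(\l)<0\}$, define $\cc B=C+\phi A$ and $\cc C=B-\phi\cc A$; their singularities will turn out to be removable. In the next three statements, $\Re(\l_1)<0<\Re(\l_2)$.

\begin{theorem}\label{V}
$$\E_{V^x}\bigl(e^{-\l_1I-\l_2(X-I)}\bigr)=\frac{C(x,\l_2)}{\cc B(x,\l_1)},\qquad
\E_{V_x}\bigl(e^{-\l_2S-\l_1(X-S)}\bigr)=\frac{\cc C(x,\l_1)}{B(x,\l_2)}.$$
\end{theorem}

\begin{theorem}\label{range}
\begin{align*}
\E_{\Theta_x}\bigl(e^{-\l_1I-\l_2(X-I)};\ X=S\bigr)&=\cc A(x,\l_1)\,C(x,\l_2),\\
\E_{\Theta_x}\bigl(e^{-\l_2S-\l_1(X-S)};\ X=I\bigr)&=A(x,\l_2)\,\cc C(x,\l_1).
\end{align*}
\end{theorem}

\begin{theorem}\label{Tab}
For $y\in[-a,0]$ and $z\in[0,b]$,
\begin{align*}
\E_{T_a^b}\bigl(e^{-\l_2(X-I)};\ I\in dy,\ X=S\bigr)&=\frac{C(b-y,\l_2)}{A(b-y,0)}\,\Q(I_t\in dy,\ S_t\le b),\\
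\E_{T_a^b}\bigl(e^{-\l_1(X-S)};\ S\in dz,\ X=I\bigr)&=\frac{\cc C(a+z,\l_1)}{\cc A(a+z,0)}\,\Q(S_t\in dz,\ I_t\ge-a).
\end{align*}
Moreover,
\begin{equation}\label{scale}
\E_{T_a^b}\bigl(e^{-\l_2(X-b)};\ X=S\bigr)=\tilde{\bf i}(\l_2)\,\M(a+b)^{-1}\,{\bf w}(a).
\end{equation}
\end{theorem}

{\bf Remarks.} 1) These are the distributions studied in \cite[Sections 5--8]{F}, with $B$, $\cc B$ and $\cc C$ written differently. A reader comparing the two texts should allow for a few slips in those sections. Some determinants have an entry of the wrong sign, and the conditional distribution of $I$ at $T_a^b$ is stated without the weight $C/A$.

2) For $n=0$ and $m=1$, formula \eqref{scale} is the usual ratio of scale functions. It has the same shape as the scale matrix formula for Markov additive processes \cite{IP12}.

\section{Exit through the upper barrier and invertibility of $\M(x)$}

By (a), the Green measure of the half-line $[0,+\infty[$, for a starting point $z\ge0$, has the transform
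\begin{equation}\label{G}
G(z,\l):=\Q\bigl(e^{-\l(z+X_t)};\ z+I_t\ge0\bigr)=\frac{(\delta_z*\cc U)_{\ge0}(\l)}{\psi(\l)}\qquad(\Re(\l)>0).
\end{equation}

The matrix $\M$ appears when the starting point is $x$ plus an overshoot. If $\theta=\delta_0$, then $(\delta_x*\theta*\cc U)_{\ge0}(\l)=F(\l)$. If $\theta(dz)=e^{-\gamma z}1_{z>0}\,dz$, the same transform equals
$$\int\cc U(dy)\int_{(x+y)^+}^\infty e^{-\l z}e^{-\gamma(z-x-y)}\,dz=\frac{F(\l)+F_-(-\gamma)}{\l+\gamma}.$$
Differentiate in $\gamma$ and take linear combinations. Whenever $\theta(\l)=\tilde{\bf i}(\l){\bf h}$, the transform extends meromorphically to $\C$, with poles only at the $-\gamma_j$, and
\begin{equation}\label{Mh}
\Col\bigl[(\delta_x*\theta*\cc U)_{\ge0}(-\beta)\bigr]=\M(x)\,{\bf h}.
\end{equation}

\begin{proposition}\label{inv}
The matrix $\M(x)$ is invertible, and \eqref{scale} holds.
\end{proposition}

\begin{proof}
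For $0<s<x$, let $T=\inf\{t;\ s+X_t>x\}$ and
$$\theta_s(dz)=\P(s+X_T-x\in dz,\ s+I_T\ge0,\ T<\z).$$
By \eqref{theta}, $\theta_s(\l)=\tilde{\bf i}(\l){\bf h}_s$ for some column ${\bf h}_s$. Split $G(s,\l)$ according to whether $t<T$, apply the strong Markov property at $T$, and multiply by $\psi(\l)$:
$$(\delta_s*\cc U)_{\ge0}(\l)=\psi(\l)\,\Q\bigl(e^{-\l(s+X_t)};\ s+I_t\ge0,\ t<T\bigr)+(\delta_x*\theta_s*\cc U)_{\ge0}(\l).$$
The factor $\Q(\cdots)$ is the transform of a finite measure on $[0,x]$, so it is entire. Continue the identity to $\l=-\beta$ and apply $\Col$. By \eqref{kill} and \eqref{Mh},
\begin{equation}\label{wMh}
{\bf w}(s)=\M(x)\,{\bf h}_s\qquad(0<s<x).
\end{equation}

Suppose that ${\bf a}\M(x)=0$ for some row ${\bf a}$, and put $k(z)=\sum_ia_i(-z)^{m_i}e^{\beta_iz}$. Then
$$0={\bf a}\,{\bf w}(s)=\int_{[-s,0]}k(s+y)\,\cc U(dy)\qquad(0<s<x).$$
We have $\cc U(]-s,0])>0$, because $\Q(I_t>-s)>0$. If the real analytic function $\Re(k)$ were not identically zero, it would have a strict constant sign on some $]0,s]$, and the integral could not vanish. The same holds for $\Im(k)$. Hence $k=0$ and ${\bf a}=0$, so $\M(x)$ is invertible. Formula \eqref{scale} is \eqref{wMh} with $s=a$ and $x=a+b$.
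\end{proof}

\section{Splitting at the infimum and the two scalar equations}

Let $H^-=\sup_{s<g}(X_s-I_t)$, with $H^-=0$ if $g=0$, and $H^+=\sup_{g\le s\le t}(X_s-I_t)$ be the heights of the two pieces. Define finite measures on $[-x,0]$ and on $[0,x]$ by
$$\cc\cA(dy)=\Q^-(I_t\in dy,\ H^-\le x),\qquad\cA(dz)=\Q^+(Y_t\in dz,\ H^+\le x).$$
Since $S_t-I_t=\max(H^-,H^+)$, fact (b) gives
\begin{equation}\label{prod}
\Q\bigl(e^{-\l_1I_t-\l_2Y_t};\ S_t-I_t\le x\bigr)=\cc\cA(\l_1)\,\cA(\l_2)\qquad(\l_1,\l_2\in\C).
\end{equation}

By (c), the path $(X_{(t-s)-}-X_t)_{s\le t}$ is distributed as $-X$, and this reversal exchanges $(-I_t,H^-)$ with $(Y_t,H^+)$. The exchange also holds for a compound Poisson process. Indeed, its positive jumps have a density, so it never returns to a level it has left, and its infimum is attained on a single holding interval. Consequently, \emph{replacing $X$ by $-X$ replaces $U,\cc U,\cA,\cc\cA$ by the mirror images of $\cc U,U,\cc\cA,\cA$}. We call this property duality.

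\begin{lemma}\label{key}
There are a measure $\cC=\delta_x*\theta$, with $\theta$ as in Lemma \ref{over}, and a finite measure $\cc\cC$ on $]-\infty,-x]$, with $\cc\cC(\{-x\})\,\cc U(\{0\})=0$, such that
\begin{align}
\psi(\l)\,\cA(\l)&=1-(\cC*\cc U)_{\ge0}(\l)\qquad(\Re(\l)>0),\label{eqA}\\
\cc\psi(\l)\,\cc\cA(\l)&=1-(\cc\cC*U)_{\le0}(\l)\qquad(\Re(\l)<0).\label{eqcA}
\end{align}
\end{lemma}

\begin{proof}
Let $V=\inf\{s;\ Y_s>x\}$. The event $\{V\ge g\}$ says that $Y_s\le x$ for all $s<g$, so it depends only on the first piece. Put $N(dy)=\Q^-(I_t\in dy,\ V\ge g)$. We have $N\le\cc U$, and $N\ne0$ because $V>0$ a.s. Hence $0<N(-1)<\infty$.

Up to the null set $\{t=V\}$,
$$\{V\ge g\}\cap\{H^+>x\}=\{V<t,\ I_t=I_V\}.$$
Integrate $e^{I_t-\l Y_t}$ over this event, using (b) on the left and the strong Markov property at $V$ on the right:
$$N(-1)\Bigl(\frac1{\psi(\l)}-\cA(\l)\Bigr)=\E\bigl(e^{I_V}G(Y_V,\l);\ V<\z\bigr).$$
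By \eqref{G}, this is \eqref{eqA} with
\begin{equation}\label{defC}
\cC(dz)=\E\bigl(e^{I_V};\ Y_V\in dz,\ V<\z\bigr)/N(-1).
\end{equation}
This computation did not use Assumption \ref{Ass}, so it also applies to $-X$. Duality then gives \eqref{eqcA}, and part 1) of Lemma \ref{over} gives $\cc\cC(\{-x\})\cc U(\{0\})=0$.
\end{proof}

\section{Computation of $\cA$ and $\cc\cA$ and proof of Theorem \ref{main}}

\begin{lemma}\label{Liou}
Let $\mu$ be a finite measure on $[0,x]$. Let $D$ be a signed measure on $]-\infty,0]$ whose transform converges absolutely on $\{\Re(\l)<0\}$, and put $d=D(\{0\})$. Suppose that, for a number $\rho$ and a row ${\bf a}$,
\begin{equation}\label{hyp}
\mu(\l)=\bigl(\rho-{\bf a}\,{\bf j}(\l)\bigr)\frac{e^{-\l x}}{\cc\psi(\l)}+\frac{D(\l)}{\psi(\l)}
\end{equation}
as meromorphic functions on $\{\Re(\l)<0\}$. Then
$$\mu(\l)=\eps d+\rho F(\l)+e^{-\l x}{\bf a}\,{\bf m}(x,\l),\qquad{\bf a}\W=-\rho\,{\bf v}-\eps d\,{\bf l}.$$
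If $m=n+1$, then moreover $\rho\l F_-(\l)\to{\bf a}{\bf w}-d$ as $\l\to-\infty$.
\end{lemma}

\begin{proof}
By \eqref{FF}, the hypothesis can be written
$$\mu(\l)-\rho F(\l)-e^{-\l x}{\bf a}\,{\bf m}(x,\l)
=\rho F_-(\l)-{\bf a}\Col\Bigl[\frac{F(-\beta)+F_-(\l)}{\l+\beta}\Bigr]+\frac{D(\l)}{\psi(\l)}.$$
By \eqref{mw}, the left side is the transform of a finite complex measure on $[0,x]$. It is therefore entire, and bounded on every half-plane $\{\Re(\l)\ge-K\}$. The right side is bounded on $\{\Re(\l)\le-K\}$ for large $K$, and tends to $\eps d$ as $\l\to-\infty$. By Liouville's theorem, both sides equal $\eps d$. This gives the formula for $\mu$.

Next, put $\l=-\gamma$ in the right side and apply $\Row$. By \eqref{kill}, we obtain $-\rho{\bf v}-{\bf a}\W=\eps d\,{\bf l}$.

If $m=n+1$, the right side is zero. Multiply it by $\l$ and let $\l\to-\infty$. Since $\l\Col[\cdots]\to{\bf w}$ and $\l D(\l)/\psi(\l)\to d$, the last assertion follows.
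\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The matrix $\M$ is invertible by Proposition \ref{inv}, and the two expectations are equal by (c). In view of \eqref{prod}, it remains to prove that the limit \eqref{ccu} exists and that $\cA$ and $\cc\cA$ have the transforms \eqref{AA}. For this we put \eqref{eqA} and \eqref{eqcA} in the form \eqref{hyp}.

\smallskip
\emph{Computation of $\cA$.} The measure $\cC=\delta_x*\theta$ has an exponentially small tail. So the transform of $\cC*\cc U$ converges on some strip $\{-\eta<\Re(\l)<0\}$, where it equals $\cC(\l)/\cc\psi(\l)$. Equation \eqref{eqA} extends analytically to this strip, and there it reads
\begin{equation}\label{left}
\psi(\l)\cA(\l)=D(\l)-\frac{e^{-\l x}\theta(\l)}{\cc\psi(\l)},\qquad D(\l)=1+(\cC*\cc U)_{<0}(\l).
\end{equation}
The transform $D(\l)$ converges on all of $\{\Re(\l)<0\}$, so \eqref{left} extends to this half-plane. By \eqref{theta}, $\theta/\psi={\bf a}\,{\bf j}$ for some row ${\bf a}$. Dividing by $\psi$, we get \eqref{hyp} with $\mu=\cA$, $\rho=0$ and $d=1$. Lemma \ref{Liou} gives
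$${\bf a}\M=\tilde{\bf l},\qquad\cA(\l)=\eps+e^{-\l x}{\bf a}\,{\bf m}(x,\l)=A(x,\l).$$

\smallskip
\emph{Computation of $\cc\cA$.} Write $1/\psi=\eps+{\bf p}\,{\bf j}$ for a row ${\bf p}$. Then $U$ has the density ${\bf p}\Col[e^{-\beta z}]$ on $]0,+\infty[$. For $y<0$ and $\Re(\l)>0$, it follows that
$$(\delta_y*U)_{>0}(\l)={\bf p}\Col\Bigl[\frac{e^{\beta y}}{\l+\beta}\Bigr]=:r_y(\l),\qquad
(\delta_y*U)_{\le0}(\l)=\frac{e^{-\l y}}{\psi(\l)}-r_y(\l).$$
The function $r_y$ is a linear combination of the entries of ${\bf j}$, and the second identity extends to all $\l\ne-\beta_i$. For $\Re(\l)<0$, its left side is integrable against $\cc\cC(dy)$ by \eqref{eqcA}, and so is the bounded function $e^{-\l y}$. By (L), $\int r_y\,\cc\cC(dy)=-\cc{\bf a}\,{\bf j}$ for some row $\cc{\bf a}$. Equation \eqref{eqcA} becomes
\begin{equation}\label{right}
\cc\psi(\l)\cc\cA(\l)=1-\cc{\bf a}\,{\bf j}(\l)-\frac{\cc\cC(\l)}{\psi(\l)}.
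\end{equation}
Multiplying by $e^{-\l x}/\cc\psi(\l)$, we get \eqref{hyp} with the row $\cc{\bf a}$ and
$$\mu=\delta_x*\cc\cA,\qquad\rho=1,\qquad D=-\delta_x*\cc\cC*\cc U,\qquad d=-\cc\cC(\{-x\})\cc U(\{0\})=0.$$
If $m=n+1$, Lemma \ref{Liou} shows that the nonnegative function $(-\l)F_-(\l)$ has the finite limit $\cc u(-x)=-\cc{\bf a}{\bf w}$. In both cases the lemma gives
\[\cc{\bf a}\M=-\tilde{\bf v},\qquad\cc\cA(\l)=\cc U_{[-x,0]}(\l)+\cc{\bf a}\,{\bf m}(x,\l)=\cc A(x,\l).\qedhere\]
\end{proof}

\section{Proof of Theorems \ref{V}, \ref{range} and \ref{Tab}}

{\bf Identification of the four functions.} Continue \eqref{eqA} to $\l=-\beta$ and apply $\Col$. By \eqref{kill} and \eqref{Mh}, we get $\M{\bf h}={\bf c}$, where $\theta=\tilde{\bf i}\,{\bf h}$. Hence $C(x,\l)=\cC(\l)$. Since $B=\psi\,(1-\cc{\bf a}\,{\bf j})$, equation \eqref{right} gives $\cc C(x,\l)=\cc\cC(\l)$. Finally, \eqref{left} and the definition of $\cc{\bf a}$ give
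\begin{equation}\label{BB}
\cc B(x,\l)=\cc\psi(\l)\bigl(1+(\cC*\cc U)_{<0}(\l)\bigr),\qquad
B(x,\l)=\psi(\l)\bigl(1+(\cc\cC*U)_{>0}(\l)\bigr),
\end{equation}
on the left and right half-planes respectively. Thus duality exchanges $A,B,C$ with $\cc A,\cc B,\cc C$, up to the sign of $\l$. It suffices to prove the first formula of each theorem, since \eqref{scale} is already known.

\smallskip
{\bf A common formula.} Let $T^b=\inf\{t;\ X_t>b\}$. Let $\Theta_x^+=\Theta_x$ if $X=S$ at that time, and $\Theta_x^+=+\infty$ otherwise. Consider the following three choices of a stopping time $\tau$, an event $\cN$ depending only on the first piece, and a function $\xi(y)$:
$$\bigl(V^x,\ \{V^x\ge g\},\ x\bigr),\qquad\bigl(\Theta_x^+,\ \{H^-\le x\},\ x\bigr),\qquad\bigl(T^b,\ \{T^b\ge g\},\ b-y\bigr).$$
In each case, up to a null set,
$$\{\tau<t,\ I_t=I_\tau\}=\cN\cap\{H^+>\xi(I_t)\},$$
and on this event $\tau-g$ is the first passage time of the second piece above $\xi(I_t)$. For $\Theta_x^+$, note that $Y_\tau\ge x$, so $I$ does not jump at $\tau$; on the left event we therefore have $H^-\le S_{\tau-}-I_{\tau-}\le x$.

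For $r>0$, let $O_r$ be the position of the second piece at its first passage above $r$, and put
$$K_r(dz)=\Q^+\bigl(e^{-Y_t};\ H^+>r,\ O_r\in dz\bigr)/G(z,1).$$
Here $0<G(z,1)<\infty$ for $z>0$. Integrate $e^{-Y_t}1_{I_\tau\in dy,\,Y_\tau\in dz}$ over the event above, once by the strong Markov property and once by (b). After division by $G(z,1)$, we obtain
\begin{equation}\label{common}
\P(I_\tau\in dy,\ Y_\tau\in dz,\ \tau<\z)=\Q^-(\cN,\ I_t\in dy)\,K_{\xi(y)}(dz).
\end{equation}

\smallskip
{\bf Proof of Theorem \ref{V}.} For $\tau=V=V^x$, the right side of \eqref{common} is $N(dy)K_x(dz)$. Comparison with \eqref{defC} shows that $K_x=\cC$. Thus $K_r(\l)=C(r,\l)$ for every $r>0$, and the expectation in the theorem is $N(\l_1)C(x,\l_2)$.

To find $N$, integrate $e^{-\l_1I_t-Y_t}$ over $\{V<g\}=\{V<t,\ I_t<I_V\}$. Use (b) on the left, and the strong Markov property together with (a) on the right. After cancelling $1/\psi(1)$, we get
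$$\frac1{\cc\psi(\l_1)}-N(\l_1)=\E\bigl(e^{-\l_1I_V}(\delta_{Y_V}*\cc U)_{<0}(\l_1);\ V<\z\bigr)=N(\l_1)\,(\cC*\cc U)_{<0}(\l_1).$$
By \eqref{BB}, $N(\l_1)=1/\cc B(x,\l_1)$. \qed

\smallskip
{\bf Proof of Theorem \ref{range}.} For $\tau=\Theta_x^+$, the right side of \eqref{common} is $\cc\cA(dy)\,\cC(dz)$. \qed

\smallskip
{\bf Proof of Theorem \ref{Tab}.} Take $\tau=T^b$. The process leaves $[-a,b]$ through the top exactly when $\tau<\z$ and $I_\tau\ge-a$, and then $T_a^b=\tau$. By (b),
$$\Q(I_t\in dy,\ S_t\le b)=\Q^-(\cN,\ I_t\in dy)\,A(b-y,0).$$
Moreover $A(r,0)>0$ for $r>0$, since $\Q(S_t-I_t\le r)>0$. Substituting in \eqref{common} gives the result. \qed

\end{document}
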